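\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{theorem}

\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\Fpbar}{\overline{\mathbb F}_p}
\newcommand{\N}{\mathbb N}
\newcommand{\bA}{\mathbb A}
\newcommand{\bG}{\mathbb G}
\newcommand{\bt}{\mathbf t}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\lra}{\longrightarrow}
\newcommand{\id}{\mathrm{id}}
\newcommand{\trdeg}{\mathrm{trdeg}}

\title[Zariski dense orbits]{Zariski dense orbits for endomorphisms of $\bG_a^N$ over finite fields: an elementary proof}
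\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Zariski dense orbits, additive polynomials, Frobenius operator, Kronecker substitution}
\subjclass[2020]{Primary 37P55, Secondary 14G17}

\begin{document}

\begin{abstract}
Ghioca and Saleh proved the Zariski dense orbit conjecture for group endomorphisms of $\bG_a^N$ over $\Fpbar$. We give a short proof of their theorem which uses no result of Mordell--Lang type and which provides an explicit starting point, independent of the endomorphism.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Notation}
We write $\N$ for the positive integers and $\N_0$ for $\N\cup\{0\}$. The orbit of a point $x$ under a self-map $\Phi$ is the set $\{\Phi^n(x):n\in\N_0\}$. The prime $p$ is fixed, and $F$ is the map $x\mapsto x^p$, applied to each coordinate. Varieties, their points and their morphisms are taken over $\Fpbar$ unless another field is named.

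Bold letters denote tuples. For $\bt=(t_1,\dots,t_d)$ and $w\in\N$, we put $\bt^w:=(t_1^w,\dots,t_d^w)$. For $\nu\in\N_0^d$, the symbol $\bt^\nu$ is the monomial with exponent $\nu$, and $|\nu|$ is its degree.

\subsection{The classical Zariski dense orbit conjecture}
In characteristic $0$, invariant functions are expected to be the only obstruction to a dense orbit. This prediction is due to Medvedev and Scanlon \cite{M-S} and to Amerik and Campana \cite{A-C}, following Zhang \cite{Zhang}.

\begin{conjecture}
A dominant rational self-map of a quasiprojective variety over an algebraically closed field of characteristic $0$ has a well-defined Zariski dense orbit, unless it leaves invariant a non-constant rational function.
\end{conjecture}

For abelian varieties and for commutative linear algebraic groups, see \cite{G-Sc} and \cite{G-H}, respectively.

\subsection{The picture in positive characteristic}
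Over a field $L$ of characteristic $p$ there is a second obstruction. If $N>\trdeg_{\Fpbar}L$, then every point of $L^N$ lies on a hypersurface defined over $\Fp$, and its orbit under $F$ stays on that hypersurface. Ghioca and Saleh \cite{GS-tori} conjectured that, when $L\ne\Fpbar$ is algebraically closed, invariant functions and Frobenius quotients of such large dimension account for all maps without a dense orbit. They proved this for tori \cite{GS-tori}, for split semiabelian varieties over $\Fpbar$ \cite{GS-split}, and for group endomorphisms of $\bG_a^N$ over $\Fpbar$ \cite{GS}. Xie \cite{Xie} treated arbitrary maps defined over $\Fpbar$ when the transcendence degree of $L$ is at least the dimension of the variety.

\subsection{Our results}
We give a new proof of the following theorem.

\begin{theorem}[{Ghioca--Saleh \cite[Theorem~1.3]{GS}}]
\label{thm:main}
Suppose that $\Phi$ is a dominant group endomorphism of $\bG_a^N$ defined over $\Fpbar$, where $N\in\N$, and that $L$ is an algebraically closed field with $\trdeg_{\Fpbar}L\ge1$. Then one or more of the following holds.
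\begin{itemize}
\item[(A)] Some point of $\bG_a^N(L)$ has a Zariski dense orbit under $\Phi$.
\item[(B)] Some non-constant rational function $f$ on $\bG_a^N$ satisfies $f\circ\Phi=f$.
\item[(C)] We have $\tau\circ\Phi^m=F^r\circ\tau$ for some $m,r\in\N$ and some dominant group homomorphism $\tau:\bG_a^N\lra\bG_a^{N_0}$ with $N_0\ge\trdeg_{\Fpbar}L+1$.
\end{itemize}
\end{theorem}

Our argument shows in addition that one point serves for all $\Phi$.

\begin{theorem}
\label{thm:explicit}
In the setting of Theorem~\ref{thm:main}, put $d:=\min\{N,\trdeg_{\Fpbar}L\}$ and let $\theta_1,\dots,\theta_d\in L$ be algebraically independent over $\Fpbar$. If {\rm(B)} and {\rm(C)} both fail, then the point
\begin{equation}
\label{eq:point}
\Bigl(\sum_{j=1}^d\theta_j^{\,p+1},\ \sum_{j=1}^d\theta_j^{\,2p+1},\ \dots,\ \sum_{j=1}^d\theta_j^{\,Np+1}\Bigr)
\end{equation}
has a Zariski dense orbit under $\Phi$.
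\end{theorem}

\subsection{Discussion of our proof}
The only earlier proof of Theorem~\ref{thm:main} that we know is the one in \cite{GS}. It rests on two theorems of Mordell--Lang type: Ghioca's for $\bG_a^N$ \cite{Ghioca} and Moosa and Scanlon's for tori \cite{Moosa-S}. It also uses normal forms of matrices over skew fields, a density estimate for an exponential equation, and two results from \cite{GS-tori}. We use none of these. Our main tool is Lemma~\ref{lem:sub}, which says that a lowest monomial of a power series survives the Kronecker substitution $\bu_i=\bt^{w^i}$ when $w$ is large. Apart from basic algebra and algebraic geometry, we quote only the fact that a quotient of $\bG_a^N$ is again a power of $\bG_a$.

Two examples show how this substitution arises. If $\Phi=(F,F^2)$, then $\Phi^n(t,t)=(t^w,t^{w^2})$ with $w=p^n$, so the two coordinates behave like independent variables. If $\Phi=1+F$ and $\gamma\in\Fp[t]^N$, then $\Phi^{p^k}\gamma(t)=\gamma(t)+\gamma(t^w)$ with $w=p^{p^k}$. Hence an equation satisfied by the orbit of $\gamma(t)$ is also satisfied by $\gamma(t)+\gamma(s)$, where $s$ is a new variable.

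In general, let $T$ be the Frobenius map of a finite field of definition of $\Phi$. Over $\Fp((T))$, an iterate of $\Phi$ is the product of a diagonalizable operator whose eigenvalues are powers of $T$ and an operator $U\equiv1\pmod T$. As in the first example, we give each power of $T$ its own variables. If $U=1$, a dimension count then finishes the proof. If $U$ has infinite order, we argue as in the second example to find infinitely many translations preserving the closure of the orbit. We divide by them and use induction on $N$.

Several of these ideas have precedents. From \cite{GS} we keep the view of $\Phi$ as an algebraic element over $\Fp[T]$, and the use of coordinates that are independent over a ring of Frobenius operators. Separating Frobenius slopes on a formal group and dividing by a stabilizer are ideas from Pink and Roessler's study of invariant subvarieties of semiabelian varieties \cite{P-R}. Obtaining translations from automorphisms close to the identity, through an identity principle for power series, is the mechanism of Chai's rigidity theorem for $p$-divisible formal groups \cite{Chai}; Step~3 of our proof is modelled on it. No result of these three papers is assumed.

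\subsection{Discussion of possible extensions}
The finite field of definition is used in two ways. It makes $T$ act on power series as a substitution of variables, and it makes our ring of operators a finite module over the compact central subring $\Fp[[T]]$. Both properties are lost when $\Phi$ has transcendental coefficients, and we make no claim about that case.

\subsection{Plan for our paper}
Section~\ref{sec:background} contains the substitution lemma, and Section~\ref{sec:rings} the factorization of $\Phi$. In Section~\ref{sec:reductions} we translate our theorems into a statement about graphs of polynomial maps, which we prove in Section~\ref{sec:proof}.

\section{Technical background}
\label{sec:background}

\subsection{Quotients of $\bG_a^N$}
The quotient of $\bG_a^N$ by a closed subgroup is a connected commutative linear algebraic group killed by $p$, and every such group is a vector group; see \cite[Sections~3.4 and~5.5]{Springer}. We use this in the following form.

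\begin{fact}
\label{fact:quotient}
If $H$ is a (reduced) closed subgroup of $\bG_a^N$, then $\bG_a^N/H$ is isomorphic to $\bG_a^{N-\dim H}$ as an algebraic group.
\end{fact}

Since $\bG_a^N$ is killed by $p$, any nonempty subset that is closed under addition is a subgroup.

\subsection{A substitution lemma}
Let $\bu_0,\dots,\bu_r$ and $\bt$ be disjoint tuples of variables, all of the same length. The \emph{multidegree} of $\bu_0^{\nu_0}\cdots\bu_r^{\nu_r}$ is $(|\nu_r|,\dots,|\nu_0|)$. We order multidegrees lexicographically, so that the degree in $\bu_r$ is compared first; this is a well-ordering. A \emph{lowest monomial} of a nonzero power series is a monomial of least multidegree among those occurring in it.

\begin{lemma}
\label{lem:sub}
If $Q\in\Fpbar[[\bu_0,\dots,\bu_r]]$ has a lowest monomial of total degree $D$, then $Q(\bt,\bt^w,\dots,\bt^{w^r})\ne0$ for every integer $w>D$.
\end{lemma}

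\begin{proof}
Let $(\nu_i)$ be the exponents of this monomial, and let $(\mu_i)$ be those of another monomial of $Q$. Take the largest $j$ with $\mu_j\ne\nu_j$. Then $|\mu_j|\ge|\nu_j|$, so some coordinate of $\mu_j-\nu_j$ is positive. The same coordinate of $\sum_iw^i(\mu_i-\nu_i)$ is at least $w^j-Dw^{j-1}>0$. So the two monomials remain distinct after the substitution, and the first one is not cancelled.
\end{proof}

\section{Power series in the Frobenius operator}
\label{sec:rings}

\subsection{The ring of operators}
Let $q=p^\ell$ and $T:=F^\ell$. We denote by $\Fq[F]\subset\Fq[[F]]$ the rings of polynomials and of power series in $F$, with the rule $Fa=a^pF$. They are free over their respective central subrings $\Fp[T]$ and $\Fp[[T]]$, with a common basis of $\ell^2$ elements. Homomorphisms $\bG_a^N\lra\bG_a^M$ defined over $\Fq$ are given by additive polynomials, so they are the $M\times N$ matrices over $\Fq[F]$.

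Let $\Lambda$ be the ring of $N\times N$ matrices over $\Fq[[F]]$. It is a free $\Fp[[T]]$-module of finite rank, hence compact in the $T$-adic topology.

If $y$ is a power series over $\Fq$ without constant term, in any finite set of variables, we put $(\sum a_iF^i)y:=\sum a_iy^{p^i}$. In this way $\Lambda$ acts continuously on column vectors of $N$ such series. The action commutes with replacing variables by non-constant monomials or by $0$, and
\[
(Ty)(\bt)=y(\bt^q).
\]

\subsection{Nondegenerate curves}

\begin{definition}
A vector $\gamma\in\Fpbar[s]^N$ with $\gamma(0)=0$ is a \emph{nondegenerate curve} if $\xi\gamma\ne0$ for every finite field $\Fq$ containing its coefficients and every nonzero row vector $\xi\in\Fq[[F]]^N$.
\end{definition}

For example, $(s^{p+1},s^{2p+1},\dots,s^{Np+1})$ is nondegenerate, because the integers $(ip+1)p^j$ are pairwise distinct.

\begin{lemma}
\label{lem:dominant}
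Let $\pi:\bG_a^N\lra\bG_a^M$ be a dominant homomorphism defined over $\Fq$. Then $\xi\pi\ne0$ for every nonzero row vector $\xi\in\Fq[[F]]^M$. Consequently, dominant homomorphisms take nondegenerate curves to nondegenerate curves.
\end{lemma}

\begin{proof}
The $\Fp[T]$-linear map $\xi\mapsto\xi\pi$ is injective on $\Fq[F]^M$, as $\pi$ is dominant. It stays injective after tensoring with the flat $\Fp[T]$-module $\Fp[[T]]$. For the last assertion, enlarge $\Fq$ as needed and use $\xi(\pi\gamma)=(\xi\pi)\gamma$.
\end{proof}

\begin{lemma}
\label{lem:sum}
Let $\gamma$ be a nondegenerate curve and put $\alpha(\bt):=\gamma(t_1)+\dots+\gamma(t_d)$. If $\tau$ is a group endomorphism of $\bG_a^N$ whose image has dimension at most $d$, then $\tau\alpha:\bA^d\lra\tau(\bG_a^N)$ is dominant.
\end{lemma}

\begin{proof}
Let $W_j$ be the closure of the sum of $j$ copies of $\tau\gamma(\bA^1)$. The sets $\{0\}=W_0\subseteq W_1\subseteq\cdots$ are irreducible of dimension at most $d$. Hence $W_j=W_{j+1}$ for some $j\le d$, and the chain is constant from there on. So $W_d$ is closed under addition, and $H:=\tau^{-1}(W_d)$ is a closed subgroup containing $\gamma(\bA^1)$. If $H$ were proper, a coordinate of the quotient map in Fact~\ref{fact:quotient} would be a nonzero $\xi$ with $\xi\gamma=0$. Thus $W_d=\tau(\bG_a^N)$.
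\end{proof}

\subsection{Factoring an endomorphism}

\begin{proposition}
\label{prop:factor}
Let $\Phi$ be a dominant group endomorphism of $\bG_a^N$ defined over $\Fq$. After replacing $\Phi$ by an iterate, there are $c,r\in\N_0$, elements $E_0,\dots,E_r\in\Lambda$ (some possibly zero) and $U\in1+T\Lambda$ such that
\begin{equation}
\label{eq:factor}
T^c\Phi^n=U^n\sum_{i=0}^rT^{in}E_i\qquad\text{for all }n\in\N_0,
\end{equation}
and either $U=1$ or $U$ has infinite order. Every further iterate has such an expression with the same $c$.
\end{proposition}

\begin{proof}
Let $K:=\Fp((T))$. The commutative $K$-algebra $R:=K[\Phi]\subseteq\Lambda[1/T]$ is finite dimensional, so it is a product of local algebras. Denote their identity elements by $e_j$ and their residue fields by $K_j$. By Lemma~\ref{lem:dominant}, $\Phi$ is not a zero divisor in $R$, so its image $\lambda_j\in K_j$ is nonzero. Each $K_j$ is a finite extension of $K$, hence has a discrete valuation with finite residue field. We can therefore find $m\in\N$ and integers $a_j$ such that $|\lambda_j^mT^{-a_j}-1|<1$ for all $j$.

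Put $U:=\Phi^m\sum_jT^{-a_j}e_j$. The eigenvalues of $U-1$ acting on $R$ are the conjugates of the elements $\lambda_j^mT^{-a_j}-1$, so $U^{p^k}-1=(U-1)^{p^k}$ tends to $0$. Multiplying $m$ and all $a_j$ by $b\in\N$ replaces $U$ by $U^b$. So we may assume that $U\in1+T\Lambda$, and that $U=1$ if $U$ has finite order.

Now $\Phi^{mn}=U^n\sum_jT^{a_jn}e_j$. The elements $T^{a_jn}e_j=U^{-n}\Phi^{mn}e_j$, for $n\in\N_0$, stay in the compact set $\Lambda e_j$, which forces $a_j\ge0$. Choose $c$ with $T^ce_j\in\Lambda$ for all $j$, and put $E_i:=T^c\sum_{a_j=i}e_j$. This gives \eqref{eq:factor} for $\Phi^m$. The choice of $c$ does not depend on $m$, which gives the last assertion.
\end{proof}

\section{Reductions for our main result}
\label{sec:reductions}

We first combine the failure of (B) and of (C) into one condition.

\begin{definition}
Let $d\in\N$. A dominant group endomorphism $\Phi$ of $\bG_a^N$ is \emph{$d$-admissible} if the following holds: whenever $\tau\Phi^m=F^j\tau$ for a dominant homomorphism $\tau:\bG_a^N\lra\bG_a^M$, with $m,M\in\N$ and $j\in\N_0$, we have $j\ge1$ and $M\le d$.
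\end{definition}

This property passes to the iterates of $\Phi$. It also passes to any endomorphism $\Psi$ with $\Psi\pi=\pi\Phi$ for a dominant homomorphism $\pi$, as one sees by composing $\tau$ with $\pi$. In the next two lemmas the notation is that of Theorem~\ref{thm:explicit}.

\begin{lemma}
\label{lem:admissible}
If {\rm(B)} and {\rm(C)} both fail, then $\Phi$ is $d$-admissible.
\end{lemma}

\begin{proof}
Let $\tau\Phi^m=F^j\tau$ be as in the definition. If $j=0$ and $\xi$ is a coordinate of $\tau$, then $\prod_{i=0}^{m-1}(\xi\circ\Phi^i)$ is a non-constant invariant polynomial, so (B) holds. If $j\ge1$ and $M>d$, then $d<M\le N$. Hence $d=\trdeg_{\Fpbar}L$ and (C) holds.
\end{proof}

\begin{lemma}
\label{lem:graphs}
Let $\alpha:\bA^d\lra\bG_a^N$ be a morphism over $\Fpbar$. If the union of the graphs of the maps $\Phi^n\alpha$, for $n\in\N_0$, is Zariski dense in $\bA^d\times\bG_a^N$, then the orbit of $\alpha(\theta_1,\dots,\theta_d)$ is Zariski dense in $\bG_a^N$ over $L$.
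\end{lemma}

\begin{proof}
Suppose a nonzero polynomial over $L$ vanishes on the orbit. Expanding its coefficients in a basis of $L$ over $\Fpbar(\theta_1,\dots,\theta_d)$ gives such a polynomial over the latter field. Clearing denominators and writing $t_j$ for $\theta_j$, we get a nonzero polynomial on $\bA^d\times\bG_a^N$ that vanishes on all the graphs.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

\begin{proposition}
\label{prop:dense}
Let $\Phi$ be a $d$-admissible endomorphism of $G:=\bG_a^N$, let $\gamma$ be a nondegenerate curve in $G$, and put $\alpha(\bt):=\gamma(t_1)+\dots+\gamma(t_d)$. Then the union of the graphs of the maps $\Phi^n\alpha$, for $n\in\N_0$, is Zariski dense in $\bA^d\times G$.
\end{proposition}

\begin{proof}
We fix $d$ and use induction on $N$, the case $N=0$ being trivial. Choose $\Fq$ over which $\Phi$ and $\gamma$ are defined. We are free to replace $(\Phi,\gamma)$ by $(\Phi^m,\Phi^a\gamma)$: this preserves the hypotheses, by Lemma~\ref{lem:dominant}, and only discards some of the graphs. So we may assume that $\Phi$ has the form given by Proposition~\ref{prop:factor}. Put
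\[
x_n(\bt):=T^c\Phi^n\alpha(\bt).
\]
Let $X$ be the closure of the union of the graphs of the $x_n$, and let $I\subseteq\Fpbar[\bt,z]$ be its ideal, where $z$ stands for the $N$ coordinates of $G$. Thus $P\in I$ means that $P(\bt,x_n(\bt))=0$ for all $n$. Since $\id\times T^c$ is a homeomorphism, it suffices to show that $X=\bA^d\times G$.

Restricting $n$ to a progression $a+m\N_0$, with $a\in\N_0$ and $m\in\N$, gives a possibly smaller closure. By noetherianity, one of these closures is minimal. After the corresponding replacement of $(\Phi,\gamma)$, we may assume that
\begin{equation}
\label{eq:minimal}
\text{for all $a$ and $m$, the graphs of the $x_n$ with $n\in a+m\N_0$ have dense union in $X$.}
\end{equation}
We take $U,E_0,\dots,E_r$ as in \eqref{eq:factor} for this new $\Phi$ and the same $c$.

\medskip
\noindent\textbf{Step 1: separating the powers of $T$.}
Let $\bu=(\bu_0,\dots,\bu_r)$ consist of $r+1$ tuples of $d$ variables each, and put
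\[
\beta(\bu):=\sum_{i=0}^rE_i\alpha(\bu_i)\in\Fq[[\bu]]^N.
\]
Since $\alpha(\bt^{q^{in}})=T^{in}\alpha(\bt)$, equation~\eqref{eq:factor} gives
\begin{equation}
\label{eq:specialize}
(U^n\beta)(\bt,\bt^{q^n},\dots,\bt^{q^{rn}})=x_n(\bt).
\end{equation}
We claim that
\begin{equation}
\label{eq:separated}
P\bigl(\bu_0,U^n\beta(\bu)\bigr)=0\qquad\text{for all }P\in I\text{ and }n\in\N_0.
\end{equation}

Fix $P$, call the left side $Q_n$, and suppose that not all $Q_n$ vanish. Among the monomials occurring in any of them, choose one of least multidegree; say it occurs in $Q_{n_0}$. As $U^{p^k}\to1$, the series $Q_{n_0+p^k}$ tend to $Q_{n_0}$ coefficientwise. So our monomial is a lowest monomial of $Q_n$ for arbitrarily large $n$. For large such $n$, Lemma~\ref{lem:sub} with $w=q^n$ and equation~\eqref{eq:specialize} give $P(\bt,x_n(\bt))\ne0$. This contradiction proves \eqref{eq:separated}.

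\medskip
\noindent\textbf{Step 2: the case $U=1$.}
Here \eqref{eq:factor} gives $T^cf(\Phi)=\sum_if(T^i)E_i$ for every polynomial $f$ over $\Fp(T)$. By Lagrange interpolation,
\[
E_i=T^c\prod_{j\ne i}\frac{\Phi-T^j}{T^i-T^j}\qquad\text{and}\qquad E_i\Phi=T^iE_i.
\]
Let $h\in\Fp[T]\setminus\{0\}$ be a common denominator. Then the $\tau_i:=hE_i$ are group endomorphisms of $G$ with $\tau_i\Phi=T^i\tau_i$. Their sum $hT^c$ is surjective, so $\sum_i\tau_i(G)=G$.

If $\tau_i(G)$ has dimension $M\ge1$, then some $M$ coordinates of $\tau_i$ are algebraically independent. They form a dominant homomorphism $\tau:G\lra\bG_a^M$ with $\tau\Phi=F^{\ell i}\tau$, so admissibility gives $i\ge1$ and $M\le d$. Hence $\tau_0=0$, so that $E_0=0$, and Lemma~\ref{lem:sum} applies to every $\tau_i$. It follows that
\[
h\beta=\sum_{i=1}^r\tau_i\alpha(\bu_i)
\]
is a dominant morphism $\bA^{dr}\lra G$. Its $N$ coordinates are thus algebraically independent over $\Fpbar$. They are polynomials in the $N$ coordinates of $\beta$, so the latter are algebraically independent too. Since $\beta$ does not involve $\bu_0$, equation~\eqref{eq:separated} with $n=0$ forces $I=0$, as required.

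From now on we assume that $U$ has infinite order.

\medskip
\noindent\textbf{Step 3: a formal translation preserving $X$.}
The element $U^{p^k}-1=(U-1)^{p^k}$ is nonzero and lies in $T^{p^k}\Lambda$. So we can write
\[
U^{p^k}=1+T^{b_k}\eta_k,\qquad b_k\ge p^k,\quad\eta_k\in\Lambda\setminus T\Lambda.
\]
As $\Lambda\setminus T\Lambda$ is compact, we may restrict $k$ to a subsequence along which $\eta_k$ tends to some $\eta\ne0$.

Fix $P\in I$ and $n\in\N_0$, put $y:=U^n\beta$, and let $\bv$ be a second copy of the variables $\bu$. Consider
\[
S_k(\bu,\bv):=P\bigl(\bu_0,\,y(\bu)+\eta_ky(\bv)\bigr),\qquad
S(\bu,\bv):=P\bigl(\bu_0,\,y(\bu)+\eta y(\bv)\bigr).
\]
By \eqref{eq:separated},
\[
S_k(\bu,\bu^{q^{b_k}})=P\bigl(\bu_0,U^{n+p^k}\beta(\bu)\bigr)=0.
\]
On the other hand, $S_k$ agrees with $S$ up to any given degree in $\bv$ once $k$ is large. If $S$ were nonzero, a lowest monomial of $S$ (for the two tuples $\bu,\bv$) would thus be a lowest monomial of $S_k$ for all large $k$. This contradicts Lemma~\ref{lem:sub} with $w=q^{b_k}$. So $S=0$.

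In $S$ we now specialize $\bu$ as in \eqref{eq:specialize}, and we set each $\bv_i$ equal to $(s,0,\dots,0)$. Then $\beta(\bv)$ becomes $\sum_iE_i\gamma(s)=T^c\gamma(s)$, and we obtain
\begin{equation}
\label{eq:translate}
P\bigl(\bt,\,x_n(\bt)+\eta U^nT^c\gamma(s)\bigr)=0\qquad\text{for all }n\in\N_0.
\end{equation}
Put $\delta(s):=\eta T^c\gamma(s)$. Then $\delta(0)=0$, and $\delta\ne0$ because $\gamma$ is nondegenerate. Expand
\[
P\bigl(\bt,z+\delta(s)\bigr)=\sum_{j\ge0}P_j(\bt,z)s^j.
\]
If $p^j$ divides $n$, then $U^n\in1+T^{p^j}\Lambda$, so $\eta U^nT^c\gamma\equiv\delta\pmod{s^{j+1}}$. For these $n$, the coefficient of $s^j$ in \eqref{eq:translate} gives $P_j(\bt,x_n(\bt))=0$. By \eqref{eq:minimal}, every $P_j$ lies in $I$. In other words,
\begin{equation}
\label{eq:stabilize}
P\bigl(\mathbf a,x+\delta(s)\bigr)=0\qquad\text{for all }P\in I\text{ and all points }(\mathbf a,x)\in X.
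\end{equation}

\medskip
\noindent\textbf{Step 4: dividing by the stabilizer.}
Let $G$ act on $\bA^d\times G$ by translation in the second factor, and let $H:=\{g\in G:X+g\subseteq X\}$. This subgroup is the common zero set of the polynomials $g\mapsto P(\mathbf a,x+g)$, for $P\in I$ and $(\mathbf a,x)\in X$. By \eqref{eq:stabilize}, these polynomials vanish at the non-constant point $\delta\in\Fpbar[[s]]^N$. Hence $\dim H>0$.

By \eqref{eq:minimal} with $a=m=1$, the set $(\id\times\Phi)(X)$ is a dense subset of $X$. Applying $\id\times\Phi$ to the inclusion $X+g\subseteq X$ and taking closures, we find that $\Phi(H)\subseteq H$. Let $\pi:G\lra G/H\cong\bG_a^M$ be the quotient map, where $M=N-\dim H<N$ (Fact~\ref{fact:quotient}). Then $\Phi$ induces a $d$-admissible endomorphism $\Psi$ of $\bG_a^M$, and the curve $\pi T^c\gamma$ is nondegenerate by Lemma~\ref{lem:dominant}. By induction, the graphs of the maps $\Psi^n\pi T^c\alpha=\pi x_n$ have dense union. So $\id\times\pi:X\lra\bA^d\times\bG_a^M$ is dominant. Its nonempty fibers are translates of $H$, whence
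\[
\dim X\ge d+M+\dim H=d+N.
\]
Therefore $X=\bA^d\times G$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:explicit}]
Suppose that (B) and (C) fail. By Lemma~\ref{lem:admissible}, $\Phi$ is $d$-admissible. Apply Proposition~\ref{prop:dense} to the curve $\gamma=(s^{p+1},\dots,s^{Np+1})$. By Lemma~\ref{lem:graphs}, the point $\alpha(\theta_1,\dots,\theta_d)$, which is the point \eqref{eq:point}, has a Zariski dense orbit. In particular, (A) holds.
\end{proof}

\end{document}
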